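\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{req}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kup}[1]{\left\langle #1\right\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}

\begin{document}
\title{Height functions and indecomposable web-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Robert's theorem on web-modules over the Khovanov--Kuperberg algebras: the leading term of the Kuperberg bracket decides whether such a module is indecomposable, and a decomposable one has a web-module among its proper direct factors. The new tool is an integer-valued height function on the faces of a web. It lifts through each of Kuperberg's relations by a local rule, and its level sets are red graphs.
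\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mackaay, Pan and Tubbenhauer \cite{MPT} and Robert \cite{RobFam} attached an algebra $K^\epsilon$ to a sequence of signs $\epsilon$, and a projective $K^\epsilon$-module $P_w$ to each $\mathfrak{sl}_3$-web $w$ with boundary $\epsilon$. This module may decompose even if $w$ is non-elliptic \cite{KK,MN}. Robert \cite{Rob} determined exactly when it does, and showed that a web-module then splits off (theorem~\ref{thm:main} below). His criterion can also be extracted from the description of the indecomposable projectives by the dual canonical basis in \cite{MPT}. That route goes through categorified skew Howe duality and the theory of cyclotomic KLR algebras, and it does not provide a factor which is a web-module.

The hard part of \cite{Rob} is to find in $w$ a suitable set of faces, called a red graph. Red graphs do not lift through the digon relation. The induction of \cite{Rob} therefore produces stacks of red graphs, which are then merged by means of a study of $\partial$-connectedness, of simplifications of webs and of cuts in coloured disk graphs. We run the induction on height functions instead. They lift through every relation (proposition~\ref{prop:height}), so that none of these tools is needed.

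Several ideas are kept from \cite{Rob}: red graphs and their levels, the foams built from them, the evaluation of these foams by a count of orientations, and the pattern of the induction, with its Cauchy--Schwarz inequality. No result of that paper is assumed. The last subsection, which the proof of theorem~\ref{thm:main} does not use, recovers Robert's finer statement on the level of a web.

\section{Webs, foams and the algebras $K^\epsilon$}

\subsection{Webs}

Let $\epsilon$ be a sequence of signs of length $n=l(\epsilon)$. An \emph{$\epsilon$-web} is a finite oriented graph in $\RR\times\RR_+$, possibly with vertexless loops. It meets the \emph{border} $\RR\times\{0\}$ in $n$ endpoints, oriented according to $\epsilon$. Its other vertices are trivalent sinks or sources, and the word \emph{vertex} is reserved for these. The \emph{regions} of a web are the components of its complement in $\RR\times\RR_+$, and the \emph{faces} are the regions which miss the border.

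Counting signed intersections along paths colours the regions by $\ZZ/3\ZZ$, with all three colours present at each vertex. In particular the three regions at a vertex are distinct. A face is \emph{small} if it is a disk with $0$, $2$ or $4$ vertices (a circle, a digon or a square), and a web without small faces is \emph{non-elliptic}. By Euler's formula, an innermost closed component of a web encloses a small face. Hence a non-elliptic web has no closed component, and each of its faces $f$ is a disk with $2m_f\geq 6$ sides.

We write $\bar u$ for the reflection of $u$ in the border, with orientations reversed. Two $\epsilon$-webs $u,u'$ give a closed web $\bar uu'$. The Kuperberg bracket $\kup{\cdot}$ of closed webs \cite{Kup} is determined by $\kup{\emptyset}=1$ and three rules. A circle is removed at the price of a factor $[3]=q^2+1+q^{-2}$. A digon is replaced by a strand at the price of a factor $[2]=q+q^{-1}$. A square is replaced by the sum of its two smoothings. The bracket is thus a non-zero symmetric Laurent polynomial with non-negative coefficients. Its \emph{degree} is its largest exponent.

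\begin{dfn}
For an $\epsilon$-web $w$ we put $B(w)=\kup{\bar ww}$ and call
\[
\ell(w)=\tfrac12\bigl(\deg B(w)-n\bigr)
\]
the \emph{level} of $w$. As in \cite{Rob}, $w$ is \emph{virtually indecomposable} if $B(w)$ is monic of degree $n$, and \emph{virtually decomposable} otherwise.
\end{dfn}

The next two lemmas are well known.

\begin{lem}\label{lem:border}
A non-empty non-elliptic web $w$ has a region bounded by a segment of the border and a path of $w$ with $0$, $1$ or $2$ vertices.
\end{lem}

We call this path a \emph{cap}, a $Y$ or an $H$ respectively.

\begin{proof}
The closed web $\bar ww$ has a small face. It is not a face of $w$ or of $\bar w$, so it is the double of a region $r$ which meets the border. Since the double is a disk with at most $4$ vertices, $r$ meets the border in one segment and has at most $2$ vertices.
\end{proof}

\begin{lem}\label{lem:CS}
Any two $\epsilon$-webs $u,u'$ satisfy $2\deg\kup{\bar uu'}\leq\deg B(u)+\deg B(u')$.
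\end{lem}

\begin{proof}
We use the state sum for the bracket \cite{MOY,KK}, in the form given in \cite[\S1]{RobCol}. Let $\kappa$ be a colouring of the edges and loops of a closed web by $1,2,3$, with three different colours at each vertex. For $i<j$, the edges coloured $i$ and the reversed edges coloured $j$ form disjoint oriented curves. Let $d(\kappa)$ be the sum of the rotation numbers of all these curves, over the three pairs $i<j$. Then the bracket is $\sum_\kappa q^{d(\kappa)}$.

The definition of $d(\kappa)$ extends to $\epsilon$-webs, an arc having rotation number $\pm\frac12$. It is additive under gluing, and it is unchanged by $u\mapsto\bar u$, because reflection and reversal each change its sign. For a colouring $J$ of the endpoints, let $u_J$ be the sum of $q^{d(\kappa)}$ over the colourings of $u$ extending $J$. Then $\kup{\bar uu'}=\sum_Ju_Ju'_J$. All coefficients are non-negative, so $\deg B(u)=2\max_J\deg u_J$, and likewise for $u'$. The inequality follows.
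\end{proof}

\subsection{Foams}

We work over $\QQ$ with Khovanov's foams \cite{Kho}. The $\epsilon$-webs are the objects of a graded linear category, in which $\hom(u,u')$ is Khovanov's state space of $\bar uu'$ shifted by $n$, and composition is the stacking of foams. We allow formal direct sums and grading shifts $\{\cdot\}$. A \emph{dot} on an edge of $u$ means the identity foam of $u$ with one dot on the corresponding facet. Dots commute with each other, and so do foams supported over disjoint disks. We need the following facts from \cite{Kho} (see also \cite{MV,MPT}).

\begin{enumerate}[(F1)]
\item The graded dimension of $\hom(u,u')$ is $q^n\kup{\bar uu'}$.
\item If $u$ comes from $w$ by removing a circle, then $w\cong u\{-2\}\oplus u\oplus u\{2\}$. If it comes from $w$ by removing a digon, then $w\cong u\{-1\}\oplus u\{1\}$. If $u,u'$ are the smoothings of a square of $w$, then $w\cong u\oplus u'$.
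\item Creating a circle, putting $j$ dots on it and removing it gives $0$ if $j<2$, and $-\id$ if $j=2$.
\item Creating a digon and removing it gives $0$. If one dot is put on a side of the digon in between, the result is $\id$ for one side and $-\id$ for the other.
\item Zipping two parallel, equally oriented strands and unzipping them again gives a dot on one of them minus a dot on the other.
\end{enumerate}
Here the \emph{unzip} of an edge replaces that edge and its two vertices by two strands parallel to it, and the \emph{zip} is the mirror foam. Both have degree $1$. The creation and the removal of a circle have degree $-2$, and those of a digon have degree $-1$.

\subsection{Web-modules}

The Khovanov--Kuperberg algebra and the \emph{web-module} of an $\epsilon$-web $w$ are
\[
K^\epsilon=\bigoplus_{u,u'}\hom(u,u')
\qquad\text{and}\qquad
P_w=\bigoplus_u\hom(w,u),
\]
where $u$ and $u'$ run over the non-elliptic $\epsilon$-webs, which are finite in number \cite{Kup}. By (F2), every web is a direct sum of shifts of non-elliptic ones. So the contravariant functor $w\mapsto P_w$ is fully faithful, by Yoneda's lemma. In particular
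\begin{equation}\label{eq:end}
\dim_q\operatorname{End}_{K^\epsilon}(P_w)=q^nB(w),
\end{equation}
and $P_w\neq0$. We can now state the result.

\begin{thm}[Robert, \cite{Rob}]\label{thm:main}
For any $\epsilon$-web $w$, the module $P_w$ is indecomposable exactly when $\kup{\bar ww}$ is monic of degree $l(\epsilon)$. In all other cases, some other web-module is, up to a grading shift, a proper direct factor of $P_w$.
\end{thm}

Shifts are forced by the digon relation. They are unnecessary when $w$ is non-elliptic (remark~\ref{req:noshift}). Sections~\ref{sec:red} and~\ref{sec:factor} turn a red graph of non-negative level into a direct factor, and section~\ref{sec:char} finds the red graph.

\section{Red graphs}\label{sec:red}

In this section and the next one, $w$ is non-elliptic.

\subsection{Definitions}

The following notions are those of \cite{Rob}, in a notation suited to our purpose.

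\begin{dfn}
A \emph{red graph} is a non-empty set $G$ of faces of $w$ which does not contain the three regions at any vertex. Its \emph{level} is
\[
I(G)=2\,\#G-\tfrac12\,\#\{\text{vertices of $w$ lying on a face of $G$}\}.
\]
We also put $I(\emptyset)=0$.
\end{dfn}

We view $G$ as a graph, in which two faces are joined by each edge of $w$ that they share. Let $e(G)$ be the number of these edges. They are pairwise disjoint in $w$, and their ends are exactly the vertices lying on two faces of $G$. Put $c_f=m_f-\deg_Gf$, so that $f\in G$ has $2c_f$ vertices lying on no other face of $G$. The faces of $G$ have $\sum_f 2m_f-2e(G)$ vertices altogether, hence
\begin{equation}\label{eq:level}
I(G)=e(G)-\sum_{f\in G}(m_f-2)=\sum_{f\in G}(2-c_f)-e(G).
\end{equation}

\begin{dfn}
An orientation of the graph $G$ is \emph{fitting} if at most $2-c_f$ edges enter each $f\in G$, or equivalently if at least $m_f-2$ edges leave it. If there is such an orientation, $G$ is \emph{admissible}. If $c_f\leq1$ for all $f\in G$, then $G$ is \emph{nice}.
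\end{dfn}

\subsection{Minimal red graphs}

\begin{lem}\label{lem:minimal}
Let $k\geq0$ be an integer, and let $G$ be minimal for inclusion among the red graphs of level at least $k$. Then $G$ is nice, admissible and of level $k$.
\end{lem}

\begin{proof}
A single face has level $2-m_f<0$, so $\#G\geq2$. By minimality and \eqref{eq:level}, every $f\in G$ satisfies
\[
I(G)+c_f-2=I(G\setminus\{f\})\leq k-1.
\]
Hence $c_f\leq1$, and $I(G)=k$ provided that some $c_f$ equals $1$. Suppose that all $c_f$ vanish. Then each vertex on a face of $G$ lies on two of them, so its three edges bound faces of $G$. These edges make up closed components of $w$, which is impossible.

For admissibility we use Hall's marriage theorem, as in the usual proof of Hakimi's orientation theorem \cite{Hak}. Let $T\subseteq G$. Since $I(G\setminus T)\leq k$, the number of edges of $G$ incident to $T$ is
\[
e(G)-e(G\setminus T)=I(G)-I(G\setminus T)+\sum_{f\in T}(m_f-2)\geq\sum_{f\in T}(m_f-2).
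\]
So we can allot to each $f$ a set of $m_f-2$ incident edges, these sets being disjoint. Orient the edges allotted to $f$ away from $f$, and the remaining edges arbitrarily.
\end{proof}

\section{Direct factors from red graphs}\label{sec:factor}

Let $G$ be a nice red graph. Unzipping all its edges turns $w$ into a web $w'$. In $w'$ the faces of $G$ have disjoint closures, and $f$ has become a circle if $c_f=0$ and a digon if $c_f=1$. Removing these circles and digons gives a web $w_G$, with fewer vertices than $w$. Let $p\colon w\to w'\to w_G$ be the foam just described, and $i\colon w_G\to w'\to w$ its mirror image. Both have degree $-I(G)$, by \eqref{eq:level}.

\begin{prop}\label{prop:factor}
If $G$ is nice, admissible and of level $0$, then $p\circ i$ is a non-zero multiple of $\id_{w_G}$. Hence $P_{w_G}$ is a direct factor of $P_w$.
\end{prop}

\begin{proof}
The \emph{signed dot} on a side of a face $f\in G$ in $w'$ is the dot on that side if the side runs anticlockwise around $f$, and minus this dot otherwise. The two sides of a digon run around it in opposite senses. So (F3) and (F4) say the following. Creating $f$, putting $j$ signed dots on its sides and removing it gives $0$ if $j<2-c_f$, and $\sigma_f\,\id$ if $j=2-c_f$, where the sign $\sigma_f$ does not depend on the sides chosen.

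Let $e$ be an edge of $G$, joining $f$ and $f'$. Its unzip leaves two equally oriented strands, one on $f$ and one on $f'$. One of them runs clockwise around its face and the other anticlockwise. Write $x_{e,f}$ and $x_{e,f'}$ for their signed dots. By (F5), the composite $w'\to w\to w'$ equals
\[
\pm\prod_{e}\bigl(x_{e,f}+x_{e,f'}\bigr).
\]
The terms in the expansion of this product correspond to the orientations of $G$, each edge pointing to the face which receives its dot. A term contributes $0$ to $p\circ i$ unless every $f$ receives at least $2-c_f$ dots. As $e(G)=\sum_f(2-c_f)$, this condition means that every $f$ receives exactly $2-c_f$ dots, that is, that the orientation is fitting. Each such term contributes $\bigl(\prod_f\sigma_f\bigr)\id$. Therefore
\[
p\circ i=\pm\,\#\{\text{fitting orientations of }G\}\cdot\id_{w_G}.\qedhere
\]
\end{proof}

\section{Proof of the characterisation}\label{sec:char}

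\subsection{Height functions}

From now on $w$ is an arbitrary web, so its faces need not be disks.

\begin{dfn}
A \emph{height function} on $w$ is a map $h$ from the regions of $w$ to the non-negative integers such that:
\begin{enumerate}[(i)]
\item the regions which meet the border have height $0$;
\item the heights on the two sides of an edge or loop differ by at most $1$;
\item the three heights at a vertex are not all equal, unless they are all $0$.
\end{enumerate}
For a vertex $v$, let $h(v)$ be the average of the largest and the smallest height at $v$. The \emph{weight} of $h$ is
\[
W(h)=2\sum_{\text{regions }r}\chi(r)\,h(r)-\sum_{\text{vertices }v}h(v),
\]
where $\chi$ is the Euler characteristic.
\end{dfn}

\begin{lem}\label{lem:slices}
Let $h$ be a height function on a non-elliptic web. For $j\geq1$, the set $G_j=h^{-1}(j)$ is empty or a red graph, and
\[
W(h)=\sum_{j\geq1}j\,I(G_j).
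\]
\end{lem}

\begin{proof}
The first claim follows from (i) and (iii). A face of height $j$ is a disk, so it contributes $2j$ to both sides of the formula. A vertex at which the heights $j$ and $j+1$ occur contributes $-\frac j2-\frac{j+1}2$ to both sides. At the remaining vertices all heights are $0$.
\end{proof}

\begin{prop}\label{prop:height}
Every web $w$ carries a height function $h$ with
\[
W(h)\geq\ell(w)\geq0,
\]
and $h$ can be taken non-zero if $w$ is virtually decomposable.
\end{prop}

\begin{proof}[Proof of theorem~\ref{thm:main}, given proposition~\ref{prop:height}]
Let $w$ be virtually indecomposable. By \eqref{eq:end} and the symmetry of $B(w)$, the finite-dimensional algebra $\operatorname{End}(P_w)$ is non-negatively graded, with $\QQ$ in degree $0$. It is therefore local, and $P_w$ is indecomposable.

Let $w$ be virtually decomposable. We show, by induction on the number of vertices, that a shifted web-module is a proper direct factor of $P_w$. If $w$ has a small face, this is (F2). Otherwise, take a non-zero height function of non-negative weight. By lemma~\ref{lem:slices}, one of the non-empty sets $G_j$ is a red graph of non-negative level. Lemma~\ref{lem:minimal} with $k=0$ and proposition~\ref{prop:factor} then give a red graph $G$ and a decomposition
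\[
P_w\cong P_{w_G}\oplus Q.
\]
If $Q\neq0$ we are done. If $Q=0$, then $B(w_G)=B(w)$ by \eqref{eq:end}, and we apply the induction hypothesis to $w_G$.
\end{proof}

\begin{req}\label{req:noshift}
In fact $Q\neq0$, so no shift occurs for non-elliptic $w$. By \cite{Kup}, the non-elliptic webs form a basis of the space of $U_q(\mathfrak{sl}_3)$-invariant tensors, on which the pairing $\kup{\bar uu'}$ is non-degenerate. If $Q$ were $0$, then (F1) would give $w=w_G$ in this space. But $w_G$ is a combination of non-elliptic webs with fewer vertices than $w$.
\end{req}

\subsection{Proof of proposition~\ref{prop:height}}

We argue by induction on the number of edges and loops, for all $\epsilon$ at once. For the empty web we take $h=0$. In each case below, $h$ is first given by induction on a smaller web and then extended to $w$. Heights which are not mentioned stay the same. In the first three cases the extension is never zero, because the small face $s$ and one of its neighbours get different heights.

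\subsubsection*{The web has a circle $s$}
Let $u$ be $w$ without this circle. Then $B(w)=[3]^2B(u)$, so $\ell(w)=\ell(u)+2$. If the circle lies in a region of $u$ of height $a$, put $h(s)=a+1$. The Euler characteristic of that region drops by $1$, so the weight increases by $2(a+1)-2a=2$.

\subsubsection*{The web has a digon $s$}
Let $u$ be $w$ with this digon replaced by a strand. Then $B(w)=[2]^2B(u)$, so $\ell(w)=\ell(u)+1$. Let $a$ be the smaller of the heights on the two sides of the strand, and put $h(s)=a+1$. At both new vertices the heights which occur are $a$ and $a+1$. So $h$ is a height function, and the weight increases by $2(a+1)-2(a+\frac12)=1$.

\subsubsection*{The web has a square $s$}
Let $u,u'$ be its smoothings, with $\ell(u)\geq\ell(u')$. We have
\[
B(w)=B(u)+\kup{\bar uu'}+\kup{\bar{u'}u}+B(u'),
\]
so $\ell(w)=\ell(u)$ by lemma~\ref{lem:CS}. In $u$, let $a$ be the height of the region $r$ between the two strands, and let $b\leq b'$ be the heights beyond them (figure~\ref{fig:square}). The region $r$ is the union of the band $s$ and of one or two regions of $w$. We give these regions the height $a$. Their total Euler characteristic is $\chi(r)+1$, so the weight changes by
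\begin{equation}\label{eq:square}
2a+2h(s)-\sum_{v\text{ vertex of }s}h(v).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-1,1) .. controls (-0.4,0.3) and (0.4,0.3) .. (1,1);
\draw (-1,-1) .. controls (-0.4,-0.3) and (0.4,-0.3) .. (1,-1);
\node at (0,0) {$a$};
\node at (0,0.9) {$b'$};
\node at (0,-0.9) {$b$};
\node at (2.25,0) {$\leadsto$};
\begin{scope}[xshift=4.5cm]
\draw (-0.5,-0.5) rectangle (0.5,0.5);
\draw (-1,1)--(-0.5,0.5) (1,1)--(0.5,0.5) (-1,-1)--(-0.5,-0.5) (1,-1)--(0.5,-0.5);
\node at (0,0) {$h(s)$};
\node at (-0.9,0) {$a$};
\node at (0.9,0) {$a$};
\node at (0,0.9) {$b'$};
\node at (0,-0.9) {$b$};
\end{scope}
\end{tikzpicture}
\caption{The heights in $u$ (left) and in $w$ (right).}
\label{fig:square}
\end{figure}

Both $b$ and $b'$ belong to $\{a-1,a,a+1\}$. We choose $h(s)$ according to the following table.
\[
\renewcommand{\arraystretch}{1.3}
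\begin{array}{l|c|l}
\text{case}&h(s)&h(v)\text{ at the four vertices of }s\\ \hline
b\geq a&a+1&a+\frac12\text{ four times}\\
b=a-1,\ b'=a+1&a&a-\frac12\text{ twice and }a+\frac12\text{ twice}\\
b=a-1,\ b'\leq a&a-1&a-\frac12\text{ four times}
\end{array}
\]
In each row $h(s)\geq b\geq0$, exactly two consecutive heights occur at each vertex of $s$, and \eqref{eq:square} vanishes. So we get a height function on $w$ with the same weight.

\subsubsection*{The web is non-elliptic}
By lemma~\ref{lem:border}, it has a cap, a $Y$ or an $H$. Let $u$ be the web obtained by pushing the border just past this path. A height function on $u$ extends by $0$ to one on $w$ with the same weight, since only regions of height $0$ touch the path.

For a cap, $u$ has $n-2$ endpoints and $B(w)=[3]B(u)$. For a $Y$, it has $n-1$ endpoints and $B(w)=[2]B(u)$. In both cases $\ell(w)=\ell(u)$, and $u$ is virtually decomposable if $w$ is. So the extension by $0$ is as required.

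For an $H$, the web $u$ has $n$ endpoints. Let $u'$ be obtained from $u$ by joining its two new endpoints (figure~\ref{fig:H}). The $H$ and its mirror image form a square in $\bar ww$. Smoothing it gives
\[
B(w)=B(u)+B(u'),\qquad\text{hence}\qquad\ell(w)=\max\bigl(\ell(u),\,\ell(u')-1\bigr).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[dotted] (-1.1,0)--(1.1,0);
\draw (-0.5,0)--(-0.5,1.2) (0.5,0)--(0.5,1.2) (-0.5,0.5)--(0.5,0.5);
\node at (0,0.9) {$t$};
\node at (0,-0.4) {$w$};
\begin{scope}[xshift=3.5cm]
\draw[dotted] (-1.1,0)--(1.1,0);
\draw (-0.5,0)--(-0.5,1.2) (0.5,0)--(0.5,1.2);
\node at (0,-0.4) {$u$};
\end{scope}
\begin{scope}[xshift=7cm]
\draw[dotted] (-1.1,0)--(1.1,0);
\draw (-0.5,1.2) .. controls (-0.5,0.2) and (0.5,0.2) .. (0.5,1.2);
\node at (0,0.9) {$t$};
\node at (0,-0.4) {$u'$};
\end{scope}
\end{tikzpicture}
\caption{The three webs near an $H$. The border is dotted.}
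\label{fig:H}
\end{figure}

If $\ell(u')-1<\ell(u)$, then $B(w)$ and $B(u)$ have the same leading term, and we extend from $u$ as before.

Otherwise $\ell(u')=\ell(w)+1\geq1$. Take a height function on $u'$ of weight at least $\ell(u')$. It is non-zero, since its weight is positive. The webs $u'$ and $w$ have the same faces, so we may regard it as a function on the regions of $w$. The region $t$ above the $H$ has height at most $1$, because in $u'$ it is adjacent to a region which meets the border. At both vertices of the $H$ the heights are $0$, $0$ and $h(t)$. So we have a non-zero height function on $w$, of weight at least $\ell(u')-h(t)\geq\ell(w)$. \qed

\subsection{Red graphs of prescribed level}

Robert deduces theorem~\ref{thm:main} from the following statement. We did not need it, but it also follows from proposition~\ref{prop:height}.

\begin{thm}[Robert, \cite{Rob}]\label{thm:level}
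A virtually decomposable non-elliptic web $w$ has a nice admissible red graph of level $\ell(w)$.
\end{thm}

\begin{proof}
The induction above shows that $\ell(w)$ is an integer. By lemma~\ref{lem:minimal}, it suffices to find a red graph of level at least $\ell(w)$. For $\ell(w)=0$ this was done in the proof of theorem~\ref{thm:main}, so assume that $\ell(w)\geq1$.

Call a vertex \emph{raised} if its three heights are positive. All vertices of a face of height at least $2$ are raised. Among the height functions of weight at least $\ell(w)$, choose $h$ with as few raised vertices as possible. If there are none, then $h\leq1$, and $h^{-1}(1)$ is the desired red graph by lemma~\ref{lem:slices}.

Suppose that there are some. Link two raised vertices when they lie on a common face, and let $C$ be a connected component for this relation. Let $F$ and $E$ be the sets of faces and of edges touching $C$, and let $\beta$ be the number of edges with exactly one end in $C$. Then $2\,\#E=3\,\#C+\beta$. The edges dual to $E$ form a connected plane graph on $F$, with a bounded triangle around each vertex of $C$. Euler's formula gives $\#F-\#E+\#C\leq1$, that is,
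\begin{equation}\label{eq:euler}
2\,\#F\leq2+\#C+\beta.
\end{equation}

For $v\in C$, let $\mu(v)$ be the mean of the three heights at $v$, so that $\mu(v)=h(v)\pm\frac16$. An edge with exactly one end in $C$ has height $1$ on both sides, since its other end is not raised. At its end in $C$ the heights are thus $1,1,2$, and the sign is negative. This gives $\beta$ different vertices with a negative sign. Every face of $F$ of height at least $2$ has at least $6$ vertices in $C$, so $2\sum_{f\in F}(h(f)-1)\leq\sum_{v\in C}(\mu(v)-1)$. The contribution of $F$ and $C$ to $W(h)$ is therefore
\begin{equation}\label{eq:contribution}
2\sum_{f\in F}h(f)-\sum_{v\in C}h(v)\leq2\,\#F-\#C+\tfrac16(\#C-2\beta).
\end{equation}

For $\gamma\in\ZZ/3\ZZ$, let $h_\gamma$ be $0$ on the faces of $F$ of colour $\gamma$, be $1$ on the rest of $F$, and agree with $h$ elsewhere. A region outside $F$ and adjacent to a face of $F$ has height at most $1$, as otherwise their common vertices would be in $C$. Moreover, every vertex on a face of $F$ touches a region where $h_\gamma$ vanishes. So $h_\gamma$ is a height function with fewer raised vertices than $h$.

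On average over $\gamma$, the contribution of $F$ and $C$ to $W(h_\gamma)$ is $\frac43\#F-\frac12\#C$. The other terms of the weight have not decreased, because $h_\gamma\leq h$. By \eqref{eq:contribution} and \eqref{eq:euler},
\[
\frac13\sum_\gamma W(h_\gamma)-W(h)\geq\frac13\bigl(\#C+\beta-2\,\#F\bigr)\geq-\frac23.
\]
Weights are integers by lemma~\ref{lem:slices} and \eqref{eq:level}, so $W(h_\gamma)\geq W(h)$ for some $\gamma$. This contradicts the choice of $h$.
\end{proof}

\end{document}
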